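\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setenumerate[0]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\1}{\mathbf 1}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Cov}{\operatorname{Cov}}
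\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathsf a}

\title[Exact Wasserstein rates of QSD convergence]{Exact rates of QSD convergence in all Wasserstein distances for softly-killed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponential rate at which a softly-killed Brownian diffusion, conditioned on survival, approaches its principal quasi-stationary distribution (QSD) in the $p$-Wasserstein distance, for every $p\in[1,\infty)$ and every initial law. The coefficients are measurable, confining and of at most exponential growth. Neither reversibility nor convexity is required. We give a necessary and sufficient condition for exponential convergence, and show that the rate is the smaller of a spectral term and a tail term. For initial laws with an exponential moment only the spectral term remains. The rate then does not depend on $p$, it is at least the spectral gap, and we obtain an asymptotic equivalent of the distance. The spectral gap also governs the conditioned dynamics at intermediate times and the Q-process. The main tool is a Poincar\'e-type inequality for the QSD and its tilts, uniform in the time horizon.
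\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X=(X_t)_{t\ge0}$ be the diffusion in $\R^d$ given by
\begin{equation}\label{eq:sde}
\mathrm dX_t=\mathrm dB_t+b(X_t)\dd t,
\end{equation}
killed at rate $\rho(X_t)\ge0$, and let $\tau$ be its lifetime. For an initial law $\nu$ and $0\le t\le T$, set
\[
\nu_t^T:=\PP_\nu(X_t\in\cdot\mid\tau>T).
\]
A probability measure $\alpha$ is a \emph{quasi-stationary distribution} (QSD) if $\alpha_T^T=\alpha$ for all $T\ge0$. This paper is about the speed of the convergence $\nu_T^T\to\alpha$ in the Wasserstein distances $\W_p$.

Fontbona and L\'opez-Rivera \cite[Theorem 6.10]{FLR} recently proved that
\begin{equation}\label{eq:FLR}
\W_1(\nu_T^T,\alpha)\le K(\nu)e^{-c^*T}.
\end{equation}
They assume that $b=-\nabla U$ is Lipschitz, that $U$ and $\rho$ are smooth with polynomial growth, and that both $U$ and $\frac12|\nabla U|^2-\frac12\Delta U+\rho$ are strictly asymptotically convex. The law $\nu$ is a Dirac mass or has a density in $L^q(e^{-2U}\mathrm dx)$ for some $q>1$, and $c^*$ is a rate produced by a reflection coupling. It is natural to ask what the true rate is, whether it persists for $p>1$, which initial laws are attracted exponentially fast, and whether reversibility and convexity matter. We answer these four questions.

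\subsection{Main results}

Write $\LL=\frac12\Delta+b\cdot\nabla-\rho$. Under our assumptions $-\LL$ has discrete spectrum. Let $\lambda_0$ be its principal eigenvalue, $\alpha$ the corresponding QSD, and $\gamma>0$ the spectral gap. Let $\gamma(\nu)\ge\gamma$ be the gap computed among the eigenvalues that $\nu$ excites (Definition \ref{def:rates}). We measure the tails of $\nu$ by
\begin{equation}\label{eq:Lambda}
\Lambda_p(\nu):=\liminf_{T\to\infty}-\frac1T\ln\EE_\nu\big[|X_T|^p;\ |X_T|>T,\ \tau>T\big]\in[-\infty,\infty].
\end{equation}

\begin{theorem*}[Informal version of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $b$ and $\rho$ be measurable with at most exponential growth. Suppose that $\rho(x)-m\,b(x)\cdot x/|x|\to+\infty$ as $|x|\to\infty$, for every $m>0$. Let $p\in[1,\infty)$ and let $\nu$ be any initial law. Then $\W_p(\nu_T^T,\alpha)$ decays exponentially if and only if $\Lambda_p(\nu)>\lambda_0$, and in that case
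\begin{equation}\label{eq:formula}
\liminf_{T\to\infty}-\frac1T\ln\W_p(\nu_T^T,\alpha)=\min\Big\{\gamma(\nu),\ \frac{\Lambda_p(\nu)-\lambda_0}{p}\Big\}.
\end{equation}
If $\nu$ has an exponential moment, then $\Lambda_p(\nu)=\infty$ and
\[
\W_p(\nu_T^T,\alpha)=O\big(T^ke^{-\gamma T}\big)\qquad\text{for every }p\in[1,\infty).
\]
Here $k$ accounts for Jordan blocks and vanishes when $b$ is a gradient. Some Dirac mass attains this order for every $p$.
\end{theorem*}

The theorem covers all the diffusions and initial laws in \eqref{eq:FLR}. In that setting $\gamma\ge c^*$, and $\gamma/c^*$ can be arbitrarily large (Example \ref{ex:OU}). When the spectral term is the smaller one in \eqref{eq:formula}, we also find an asymptotic equivalent of $\W_p(\nu_T^T,\alpha)$. When $b$ is asymptotically linear and $\rho$ has a limit, $\Lambda_p(\nu)$ is an explicit function of the number of finite moments of $\nu$. Examples \ref{ex:conf} and \ref{ex:growth} show that neither of our two assumptions can be dropped.

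The difficulty for $p>1$ is that an error $\eps$ in weighted total variation only controls $\W_p$ to order $\eps^{1/p}$. We therefore expand the killed semigroup to such a high order that this loss is harmless for the remainder. The finitely many modes that are left have densities in every $L^q(\alpha)$. They can be transported at a cost linear in their size, provided $\alpha$ has no bottlenecks. Although $\alpha$ is not explicit, its eigenvalue equation yields a vector field that rules out bottlenecks.

\subsection{Organization of the paper}

Section \ref{sec:lit} discusses related work. Section \ref{sec:setting} contains the assumptions and the spectral facts that we need. The main theorem, its consequences and the examples are in Section \ref{sec:main}. Section \ref{sec:dyn} treats intermediate times and the Q-process. The proofs are collected in Section \ref{sec:proofs}.

\begin{notation}
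We write $\mathcal P_m$ for the probability measures on $\R^d$ with a finite moment of order $m$, $\nu(f)$ for $\int f\dd\nu$, and $|\sigma|$ for the variation of a complex measure $\sigma$. A law $\nu$ \emph{has an exponential moment} if $\nu(e^{m|\cdot|})<\infty$ for some $m>0$. The exponent conjugate to $p$ is $p'$. The closed ball is $D(x,r)$, and $H_D$ is the hitting time of $D$. We write $u\sim v$ if $u/v\to1$, and $u\asymp v$ if $u/v$ eventually lies between two positive constants. The constants $c,C>0$ may change from line to line.
\end{notation}

\section{Connection to the literature}\label{sec:lit}

\subsection{Quasi-stationarity}

Exponential convergence to a QSD in weighted total variation is known under general Lyapunov conditions; see \cite{CV,FRS,GLNW}. In particular, \cite{GLNW} studies the compactness of Feynman--Kac semigroups using exponential weights like ours. Proposition \ref{prop:spec} belongs to this theory and we claim no novelty for it. For light-tailed initial laws, such estimates already give the spectral rate in $\W_1$, but only a $1/p$ fraction of it in $\W_p$.

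Besides \cite{FLR}, which is the closest work, Wasserstein bounds for conditioned laws appear in \cite{Oca}, through functional inequalities, and in \cite{CSV}, for bounded metrics. Wang and Wu \cite{WW} find the exact polynomial rate in $\W_2$ for a different object, the time-averaged conditioned law of a reversible diffusion on a compact manifold. Lladser and San Mart\'in \cite{LSM} showed that heavy tails can change the limiting QSD of an absorbed Ornstein--Uhlenbeck process. We know of no earlier formula of the type \eqref{eq:formula}.

\subsection{Wasserstein contraction}

The proof of \eqref{eq:FLR} combines Eberle's contraction theorem \cite{Ebe} with the propagation of weak log-concavity \cite{CCE}. It also gives a contraction estimate that is uniform over all starting points. We do not extend that uniform estimate, and Example \ref{ex:OU} shows that it is false in general with rate $\gamma$. Without killing, Luo and Wang \cite{LW} obtain $\W_p$ bounds with a rate of order $1/p$, and Monmarch\'e \cite{Mon} gives criteria for and obstructions to $\W_p$ contraction along synchronous couplings. Our results concern convergence from a given initial law, and they include the case $\rho=0$.

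\subsection{Linearized transport and Lyapunov functions}

The comparison of $\W_p$ with a negative Sobolev norm is classical. We use the Hopf--Lax argument of Ledoux \cite{Led}; see also Peyre \cite{Pey}, and Wolansky \cite{Wol} for what happens when this norm is infinite. Deriving Poincar\'e and Cheeger inequalities from a Lyapunov function is the method of \cite{BBCG,CGGR}, where the measure is reversible. We adapt it to the eigenmeasure of a non-reversible killed process. Moment bounds for the logarithmic derivative of an invariant density, analogous to Lemma \ref{lem:log}, go back to work such as \cite{MPR}.

\section{Confinement and the spectrum of the killed semigroup}\label{sec:setting}

Throughout, $b\colon\R^d\to\R^d$ and $\rho\colon\R^d\to[0,\infty)$ are Borel and locally bounded. By Girsanov's theorem, \eqref{eq:sde} has a weak solution up to explosion, which is unique in law and strong Markov. We count explosion as killing, and set
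\[
P_tf(x):=\EE_x[f(X_t);\tau>t],\qquad\text{so that}\qquad\nu_T^T=\frac{\nu P_T}{\nu P_T\1}.
\]

\begin{assumption}\label{ass:conf}
There is a $C^2$ function $\Phi\ge1$, with bounded first and second derivatives and $\Phi(x)\ge c|x|$, such that for every $m>0$
\[
\rho(x)-m\,b(x)\cdot\nabla\Phi(x)\longrightarrow+\infty\qquad\text{as }|x|\to\infty.
\]
\end{assumption}

\begin{assumption}\label{ass:growth}
There is $C>0$ such that $|b(x)|+\rho(x)\le Ce^{C|x|}$ for all $x$.
\end{assumption}

\begin{remark}
The condition in the introduction implies Assumption \ref{ass:conf} with $\Phi=\sqrt{1+|x|^2}$. It holds for every $\rho$ if $b\cdot x/|x|\to-\infty$. It also holds if $\rho\to\infty$ and $b\cdot x/|x|$ is bounded above. The choice $\Phi=\sqrt{1+x\cdot Qx}$, for a suitable positive definite $Q$, covers any stable linear drift. Under the hypotheses of \cite{FLR}, the coefficients grow polynomially and $\limsup b\cdot x/|x|^2<0$, so both assumptions hold.
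\end{remark}

For $m>0$ put $V_m:=e^{m\Phi}$. Let $\CC_m$ be the space of continuous $f\colon\R^d\to\mathbb C$ with $f/V_m\to0$ at infinity, normed by $\sup|f|/V_m$. Its dual consists of the complex measures $\sigma$ with $|\sigma|(V_m)<\infty$.

\begin{proposition}\label{prop:spec}
Let Assumption \ref{ass:conf} hold.
\begin{enumerate}
\item On each $\CC_m$, $(P_t)$ is a strongly continuous semigroup, compact for $t>0$. The spectrum $\Sigma$ of minus its generator consists of eigenvalues of finite algebraic multiplicity, finitely many in each half-plane $\{\re\lambda\le\Lambda\}$. The set $\Sigma$, the generalized eigenspaces $E_\lambda$ and the spectral projections $\Pi_\lambda$ do not depend on $m$. With $\Pi^\Lambda:=\sum_{\re\lambda\le\Lambda}\Pi_\lambda$,
\begin{equation}\label{eq:exp}
\|P_t(I-\Pi^\Lambda)\|_{\CC_m\to\CC_m}\le C_{m,\Lambda}e^{-\Lambda t},\qquad t\ge0.
\end{equation}
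\item There is a simple eigenvalue $\lambda_0\ge0$, and all other eigenvalues have real part larger than $\lambda_0$. One has $\Pi_{\lambda_0}f=\alpha(f)\phi_0$, where $\phi_0>0$, $\alpha(\phi_0)=1$, and $\alpha$ is a QSD with full support and $\alpha P_t=e^{-\lambda_0t}\alpha$.
\item If $b=-\nabla U$ with $U\in C^1$ and $\mu:=e^{-2U}\mathrm dx$, then $\Sigma$ is the spectrum of $-\LL$ in $L^2(\mu)$, there are no nontrivial Jordan blocks, and $\alpha\propto\phi_0\mu$.
\end{enumerate}
\end{proposition}

The \emph{spectral gap} is $\gamma:=\inf\{\re\lambda-\lambda_0:\lambda\in\Sigma\setminus\{\lambda_0\}\}$. We let $k+1$ be the size of the largest Jordan block among the eigenvalues with real part $\lambda_0+\gamma$. Should $\Sigma$ reduce to $\{\lambda_0\}$, upper bounds involving $\gamma$ are to be read with an arbitrary finite rate, and claims that the rate is attained are void.

\section{The exact rate of QSD convergence}\label{sec:main}

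\begin{definition}\label{def:rates}
A law $\nu$ \emph{excites} $\lambda\in\Sigma$ unless every $\phi\in E_\lambda$ is $\nu$-integrable with $\nu(\phi)=0$. We set, with $\inf\emptyset=\infty$,
\begin{gather*}
\gamma(\nu):=\inf\{\re\lambda-\lambda_0:\ \lambda\ne\lambda_0\text{ is excited by }\nu\},\qquad
\theta_p(\nu):=\frac{\Lambda_p(\nu)-\lambda_0}{p},\\
R_p(\nu):=\liminf_{T\to\infty}-\frac1T\ln\W_p(\nu_T^T,\alpha).
\end{gather*}
\end{definition}

If $E_\lambda\subset L^1(\nu)$, then $\nu\Pi_\lambda$ denotes the complex measure $f\mapsto\nu(\Pi_\lambda f)$. For a probability measure $\pi$ and a real $G\in L^1(\pi)$, define the seminorm
\[
\|G\|_{-1,p,\pi}:=\sup\big\{\Cov_\pi(f,G):\ f\text{ bounded and Lipschitz},\ \|\nabla f\|_{L^{p'}(\pi)}\le1\big\}.
\]

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty)$. Suppose that Assumption \ref{ass:conf} holds and, if $p>1$, that Assumption \ref{ass:growth} holds. Let $\nu$ be any probability measure on $\R^d$.
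\begin{enumerate}
\item $R_p(\nu)>0$ if and only if $\theta_p(\nu)>0$. In that case $R_p(\nu)=\min\{\gamma(\nu),\theta_p(\nu)\}$.
\item If $\gamma(\nu)<\theta_p(\nu)$, then the formula
\[
G_T\,\alpha=\frac{e^{\lambda_0T}}{\nu(\phi_0)}\sum_{\re\lambda=\lambda_0+\gamma(\nu)}\nu\Pi_\lambda P_T
\]
defines a real function $G_T\in\bigcap_{q<\infty}L^q(\alpha)$. There is an integer $k(\nu)\ge0$, independent of $p$, such that as $T\to\infty$
\[
\W_p(\nu_T^T,\alpha)\sim\|G_T\|_{-1,p,\alpha}\asymp T^{k(\nu)}e^{-\gamma(\nu)T}.
\]
\item If moreover $b=-\nabla U$ with $U\in C^1$, then
\[
\lim_{T\to\infty}e^{\gamma(\nu)T}\W_p(\nu_T^T,\alpha)=\|G_0\|_{-1,p,\alpha}\in(0,\infty).
\]
\end{enumerate}
\end{theorem}

The tail exponent can be estimated directly from $\nu$ and the coefficients.

\begin{proposition}\label{prop:tail}
Let Assumption \ref{ass:conf} hold and let $p\in[1,\infty)$.
\begin{enumerate}
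\item If $\nu$ has an exponential moment, then $\Lambda_p(\nu)=\infty$.
\item If $\nu\in\mathcal P_m$ with $m\ge p$, then $\Lambda_p(\nu)\ge\liminf_{|x|\to\infty}\big(\rho(x)-m\,b(x)\cdot x/|x|^2\big)$.
\item Suppose that $b\cdot x/|x|^2\to-\kappa\in(-\infty,0)$ and $\rho\to\rho_\infty<\infty$ at infinity. Then for $\nu\in\mathcal P_p$,
\[
\Lambda_p(\nu)=\kappa\,m_*(\nu)+\rho_\infty,\qquad\text{where } m_*(\nu):=\sup\{m:\nu\in\mathcal P_m\}.
\]
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:main}
Let Assumptions \ref{ass:conf} and \ref{ass:growth} hold and let $p\in[1,\infty)$.
\begin{enumerate}
\item If $\nu$ has an exponential moment, then $R_p(\nu)=\gamma(\nu)$ and $\W_p(\nu_T^T,\alpha)=O(T^ke^{-\gamma T})$. For some Dirac mass, independent of $p$, one has $\W_p(\nu_T^T,\alpha)\asymp T^ke^{-\gamma T}$. No QSD other than $\alpha$ has an exponential moment.
\item Suppose that $\limsup b\cdot x/|x|^2\le-\kappa<0$ and $\nu\in\mathcal P_m$ with $m\ge p$. The convergence in $\W_p$ is exponential if $\kappa m+\liminf\rho>\lambda_0$. It has order $O(T^ke^{-\gamma T})$ if $\kappa m+\liminf\rho>\lambda_0+p\gamma$.
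\item In the setting of Proposition \ref{prop:tail}(iii), a law $\nu\in\mathcal P_p$ is attracted exponentially fast in $\W_p$ if and only if $\kappa m_*(\nu)+\rho_\infty>\lambda_0$. In that case
\[
R_p(\nu)=\min\Big\{\gamma(\nu),\ \frac{\kappa m_*(\nu)+\rho_\infty-\lambda_0}{p}\Big\}.
\]
\end{enumerate}
\end{corollary}

In the setting of \cite{FLR}, the measure $e^{-2U}\mathrm dx$ has all exponential moments. By H\"older's inequality, part (i) therefore applies to every initial law allowed in \eqref{eq:FLR}. Since $\gamma$ is attained by a Dirac mass, $c^*\le\gamma$. By part (ii), finitely many moments suffice in that setting, and if $\rho\to\infty$ the full rate holds on all of $\mathcal P_p$.

\begin{example}[The gain over contraction rates]\label{ex:OU}
Let $d=1$, $b(x)=-x$ and $\rho\in C_c^\infty$, so that the hypotheses of \cite{FLR} hold. The operator $-\LL$ is unitarily equivalent to $-\frac12\partial_x^2+\frac12x^2-\frac12+\rho$. As $\rho$ increases to $\frac12(\omega^2-1)x^2$, with $\omega>1$, its eigenvalues converge to $(j+\frac12)\omega-\frac12$, $j\ge0$. Hence $\lambda_0$ and $\gamma$ can both be made arbitrarily large.

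On the other hand, fix $t$ and let $x\to\infty$. With probability tending to one the path avoids the support of $\rho$ up to time $t$, so the mean of $(\delta_x)_t^t$ is equivalent to $xe^{-t}$. A bound $\W_1((\delta_x)_t^t,(\delta_y)_t^t)\le C^*e^{-c^*t}|x-y|$ for all $x,y,t$, as proved in \cite{FLR}, thus forces $c^*\le1$. Moreover, when $\lambda_0>1$ there are laws in $\mathcal P_1$ with $m_*(\nu)<\lambda_0$. By Corollary \ref{cor:main}(iii), the estimate \eqref{eq:FLR} cannot hold for them.
\end{example}

\begin{example}[Assumption \ref{ass:conf} cannot be dropped]\label{ex:conf}
Let $d=1$, $b(x)=-\operatorname{sign}x$ and $\rho=0$, so that $\rho-m\,b\cdot x/|x|=m$. The invariant law $\alpha=e^{-2|x|}\mathrm dx$ satisfies a Poincar\'e inequality. Started from $0$, the process $|X|$ is a reflected Brownian motion with drift $-1$, so $\PP_0(|X_T|\ge5T)\le2e^{-25T/2}$. Since $\alpha(|x|\ge6T)=e^{-12T}$,
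\[
\W_p^p(\delta_0P_T,\alpha)\ge T^p\big(e^{-12T}-2e^{-25T/2}\big).
\]
Thus $R_p(\delta_0)\le12/p$, and no positive rate works for all $p$.
\end{example}

\begin{example}[Assumption \ref{ass:growth} cannot be dropped]\label{ex:growth}
Let $d=1$ and $\eps_n:=e^{-n^3}$. Choose a smooth even function $\chi$ with $0<\chi\le1$, $|\chi'|\le1$ and $\chi=1$ on $[-1,1]$, such that $\chi(n)=\eps_n$ and $\chi(n+\frac12)=\frac14$ for all integers $n\ge3$. Put
\[
b=-x+\frac{x+\chi'/2}{\chi},\qquad\rho=1+\frac{2x^2-1}{\chi}\ge0.
\]
Assumption \ref{ass:conf} holds because $|b|\le(2|x|+1)/\chi$. The function $\phi=\exp(-2\int_0^xy\,\chi(y)^{-1}\mathrm dy)$ vanishes at infinity and solves $\LL\phi=-\phi$. By Proposition \ref{prop:spec}, $\lambda_0=1$ and $\alpha\propto\chi e^{-x^2}\mathrm dx$. By Sturm--Liouville theory, the second eigenfunction is $g\phi_0$ with $g$ odd and increasing. For $\nu=\delta_1$, \eqref{eq:exp} then gives
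\[
\nu_T^T=\alpha+c\,e^{-\gamma T}g\alpha+O(e^{-\gamma'T})
\]
in total variation, with $c>0$ and $\gamma'>\gamma$.

Define $T_n$ by $e^{-\gamma T_n}=\eps_n^2$. Since $\int_n^\infty g\dd\alpha\ge e^{-Cn^2}$, the law $\nu_{T_n}^{T_n}$ has an excess mass of at least $\eps_n^{2+o(1)}$ on $[n,\infty)$. For $\beta>0$ and $r=\eps_n^{1+\beta}$, we have $\alpha([n-r,n])\le C\eps_n^{2+\beta}$. So any coupling moves a mass $\eps_n^{2+o(1)}$ over a distance at least $r$. Letting $\beta\downarrow0$ gives $R_p(\delta_1)\le(\frac12+\frac1p)\gamma$, which is less than $\gamma$ for $p>2$. We do not know whether a growth condition is needed for $1<p\le2$.
\end{example}

\section{Conditioned dynamics and the Q-process}\label{sec:dyn}

Set $h_s:=e^{\lambda_0s}P_s\1$ for $s\ge0$, and $h_\infty:=\phi_0$. The Markov property gives
\begin{equation}\label{eq:tilt}
\nu_t^T=\frac{e^{\lambda_0t}\,h_{T-t}\cdot(\nu P_t)}{\nu(h_T)}.
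\end{equation}
We take \eqref{eq:tilt} as a definition when $T=\infty$. Then $\nu_t^\infty$ is the law at time $t$ of the Q-process, the Doob transform of $X$ by $\phi_0$, started from $\phi_0\nu/\nu(\phi_0)$. Its invariant law is $\alpha_t^\infty=\phi_0\alpha$.

\begin{theorem}\label{thm:dyn}
Let Assumptions \ref{ass:conf} and \ref{ass:growth} hold.
\begin{enumerate}
\item Let $p\in[1,\infty)$ and $m,A>0$. There is $C$ such that, whenever $\nu(e^{m|\cdot|})\le A$ and $\eta(e^{m|\cdot|})\le A$,
\[
\W_p(\nu_t^T,\eta_t^T)\le C(1+t)^ke^{-\gamma t}\qquad\text{for all }t\ge0\text{ and }T\in[t,\infty].
\]
\item For every ball $D$ there is $C$ such that, for all $\nu,\eta$ supported in $D$,
\[
\W_1(\nu_t^T,\eta_t^T)\le C\,t^ke^{-\gamma t}\,\W_1(\nu_0^T,\eta_0^T)\qquad\text{for all }t\ge1\text{ and }T\in[t,\infty].
\]
\end{enumerate}
\end{theorem}

Taking $\eta=\alpha$ and $T=\infty$ in (i) shows that the Q-process relaxes at rate $\gamma$ in every $\W_p$. Part (ii) is a version of \cite[Corollary 5.5]{FLR} with the optimal rate. By Example \ref{ex:OU}, its constant must depend on $D$ in general.

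\section{Proofs of the main results}\label{sec:proofs}

Assumption \ref{ass:conf} is in force throughout. Assumption \ref{ass:growth} is used only through Section \ref{sec:poinc}, which is not needed when $p=1$.

\subsection{Preliminaries}

We use two classical local estimates. In both, $\beta$ and $v$ are measurable coefficients with $|\beta|,|v|\le1$.

\begin{enumerate}
\item[(P)] Let $u$ solve $\partial_tu=\frac12\Delta u+\beta\cdot\nabla u-vu$ in $(-1,1)\times\{|x|<1\}$, with $u\in W^{1,2}_{q,\mathrm{loc}}$ for all $q<\infty$. Put $Q=[-\frac14,0]\times D(0,\frac12)$. Then $|\nabla u(0,0)|\le C_d\sup_Q|u|$. If $u\ge0$, then $\sup_Qu\le C_d\,u(\frac14,0)$. See \cite[Chapters VI and VII]{Lie}.
\item[(E)] Let $\sa\ne0$ be a nonnegative Radon measure solving $\frac12\Delta\sa-\dv(\beta\sa)-v\sa=0$ in $\{|x|<1\}$. Then $\sa$ is a positive continuous function in $W^{1,q}_{\mathrm{loc}}$ for all $q<\infty$, and $\|\nabla\sa\|_{L^q(D(0,1/4))}\le C_{d,q}\inf_{D(0,1/4)}\sa$. This combines the local $W^{1,q}$ estimate with Harnack's inequality; see \cite{BKR} and \cite[Theorem 8.20]{GT}.
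\end{enumerate}

By scaling and chaining, these give gradient and Harnack estimates on arbitrary compact sets. We also use two standard consequences of the Feynman--Kac and Girsanov formulas. If $f$ is Borel and $|f|\le CV_m$, then $u=P_tf$ solves $\partial_tu=\LL u$ for $t>0$ in the sense of (P), and up to $t=0$ when $f=\1$. For $t>0$, each measure $\delta_xP_t$ has full support.

Assumption \ref{ass:conf} gives $\LL V_m/V_m=m\,b\cdot\nabla\Phi-\rho+O(1)\to-\infty$. Since $\Phi\ge1$ and $\rho\ge0$, it also gives
\[
\frac{\LL\Phi^p}{\Phi^p}\le-\frac{\rho-p\,b\cdot\nabla\Phi}{\Phi}+C\le C.
\]
By It\^o's formula and Fatou's lemma, for all $m,\Lambda>0$, $p\ge1$ and $t\ge0$,
\begin{equation}\label{eq:lyap}
P_tV_m\le e^{-\Lambda t}V_m+C_{m,\Lambda},\qquad P_t\Phi^p\le e^{C_pt}\Phi^p.
\end{equation}
Likewise, if $V\ge0$ is $C^2$ and $\LL V\le-\Lambda V$ outside a ball $D$, then
\begin{equation}\label{eq:stop}
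\EE_x[V(X_t);\ t<\tau\wedge H_D]\le e^{-\Lambda t}V(x).
\end{equation}

\subsection{Proof of Proposition \ref{prop:spec}}

(i) Since $\Lambda$ is arbitrary in \eqref{eq:lyap}, $P_tV_m/V_m\to0$ at infinity for $t>0$. By (P), the image of the unit ball of $\CC_m$ under $P_t$ is locally equi-Lipschitz. Hence $P_t$ is compact on $\CC_m$. For $f\in C_c^\infty$ we have $P_tf-f=\int_0^tP_s\LL f\dd s$ with $\LL f$ bounded, which gives strong continuity. The description of $\Sigma$ and the bound \eqref{eq:exp} are the spectral decomposition of eventually compact semigroups \cite[Corollary V.3.2]{EN}.

For $f\in C_c$ and $x\in\R^d$, \eqref{eq:exp} expands $P_tf(x)$ to any order in terms $t^je^{-\lambda t}$. Such an expansion is unique, so $\Pi_\lambda f$ does not depend on $m$. As $C_c$ is dense and $\Pi_\lambda$ has finite rank, neither do $\Sigma$, $E_\lambda$ and $\Pi_\lambda$.

(ii) For $0\le f\in C_c$ with $f\ne0$, the function $P_1f$ is continuous and positive, so $P_1f\ge cf$. The spectral radius $e^{-\lambda_0}$ of $P_1$ is therefore positive. The Krein--Rutman theorem provides a nonnegative eigenfunction $\phi_0$ and a nonnegative eigenmeasure $\alpha$ for this eigenvalue. Since the kernel has full support, $\phi_0>0$ and $\alpha$ has full support. Normalize them by $\alpha(\1)=\alpha(\phi_0)=1$. Then $e^{-\lambda_0}=\alpha(P_1\1)\le1$.

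Suppose that $P_1\phi=z\phi$ with $|z|=e^{-\lambda_0}$ and $\phi\ne0$. Integrating $|z||\phi|\le P_1|\phi|$ against $\alpha$ shows that equality holds. Hence $\phi$ has constant argument and $z=e^{-\lambda_0}$. The same reasoning applied to $\phi-\alpha(\phi)\phi_0$, whose $\alpha$-integral is zero, shows that this function vanishes. There is no Jordan block because $\alpha(\phi_0)\ne0$. Since $P_t$ commutes with $P_1$, part (ii) follows.

(iii) The semigroup is $\mu$-symmetric. Comparing the expansions of $\mu(fP_tg)=\mu(gP_tf)$ for $f,g\in C_c$ gives $(\Pi_\lambda f)\mu=(f\mu)\Pi_\lambda$. So $\alpha\propto\phi_0\mu$, and $\phi\mu$ has all exponential moments for $\phi\in E_\lambda$. Thus $E_\lambda\subset L^2(\mu)$, and symmetry forces $\lambda$ to be real and semisimple. Finally, for real $f\in C_c$, the function $\mu(fP_tf)$ is the Laplace transform of the spectral measure of $f$. Its expansion shows that this measure is carried by $\Sigma$. \qed

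\medskip

By Proposition \ref{prop:spec}, the map $s\mapsto h_s$ is continuous from $[0,\infty]$ to each $\CC_m$. Hence, for every $m>0$ and every ball $D$,
\begin{equation}\label{eq:h}
h_s\le C_mV_m\quad\text{and}\quad\inf_Dh_s\ge c_D>0,\qquad\text{uniformly in }s\in[0,\infty].
\end{equation}
We write $\pi_s:=h_s\alpha$. These are probability measures with uniformly bounded exponential moments. Note that $\pi_0=\alpha$ and $\alpha_t^T=\pi_{T-t}$.

Applying $\alpha$ to $P_tf-f=\int_0^tP_s\LL f\dd s$ gives $\alpha(\LL f)=-\lambda_0\alpha(f)$ for $f\in C_c^\infty$. By (E), $\alpha$ has a positive continuous density $\sa$, and
\begin{equation}\label{eq:adj}
\dv\big(\tfrac12\nabla\sa-b\sa\big)=(\rho-\lambda_0)\sa.
\end{equation}

\subsection{Densities of the spectral modes}

Let $E_\lambda^*$ be the range of the adjoint of $\Pi_\lambda$. It is a finite-dimensional space of complex measures with all exponential moments.

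\begin{lemma}\label{lem:dens}
Every $\xi\in E_\lambda^*$ has a density with respect to $\alpha$, which lies in $L^q(\alpha)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
The semigroup acts on $E_\lambda^*$ as a group. So $\xi=\xi_tP_t$ with $|\xi_t|(V_1)\le Ce^{Mt}$, for some $M>0$ and all $t\ge0$. Fix $\Lambda>M$ and a ball $D$ outside which $\LL V_1\le-\Lambda V_1$. For bounded $f\ge0$, Harnack's inequality gives
\[
\sup_DP_1f\le C\inf_DP_2f\le C\alpha(P_2f)\le C\alpha(f).
\]
Since $\alpha P_{t-1}\le\alpha$, we get $\delta_yP_t\le C\alpha$ for all $y\in D$ and $t\ge1$.

Split the paths according to whether $H_D\le t-1$. The strong Markov property and \eqref{eq:stop} yield, for $t\ge1$,
\[
|\xi|\le|\xi_t|P_t\le C_1e^{Mt}\alpha+\sigma_t,\qquad\text{with }\sigma_t\ge0\text{ and }\sigma_t(\1)\le Ce^{(M-\Lambda)t}.
\]
Letting $t\to\infty$ shows that $\xi=g\alpha$ for some $g$. On $A_t:=\{|g|>2C_1e^{Mt}\}$ we have
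\[
2C_1e^{Mt}\alpha(A_t)\le|\xi|(A_t)\le C_1e^{Mt}\alpha(A_t)+\sigma_t(\1),
\]
so $\alpha(A_t)\le Ce^{-\Lambda t}$. Hence $g\in L^q(\alpha)$ for $q<\Lambda/M$, and $\Lambda$ is arbitrary.
\end{proof}

\subsection{A Poincar\'e inequality uniform in the horizon}\label{sec:poinc}

In this subsection Assumption \ref{ass:growth} holds. The vector field $\nabla\ln h_{T-t}$ is the F\"ollmer drift of \cite{FLR}, and the first estimate below bounds it uniformly in the horizon.

\begin{lemma}\label{lem:log}
One has $|\nabla\ln h_s(x)|\le Ce^{C|x|}$ for all $s\in(0,\infty)$ and $x\in\R^d$. Moreover $|\nabla\ln\sa|\in L^q(\alpha)$ for all $q<\infty$.
\end{lemma}

\begin{proof}
Choose $r=r(x)=ce^{-C|x|}\le1$ such that $r(|b|+\sqrt\rho+\sqrt{\lambda_0})\le1$ on $D(x,1)$. After rescaling space by $r$ and time by $r^2$, our equations have coefficients bounded by $1$.

Let $u(t,\cdot)=P_t\1$ for $t\ge0$ and $u=1$ for $t<0$. This function solves $\partial_tu=\frac12\Delta u+b\cdot\nabla u-\1_{\{t>0\}}\rho u$ on $\R\times\R^d$, and it is nonincreasing in $t$. By (P),
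\[
r|\nabla u(s,x)|\le C\sup_{[s-r^2/4,\,s]\times D(x,r/2)}u\le Cu(s+r^2/4,x)\le Cu(s,x).
\]
This is the first claim.

Next, (E) and \eqref{eq:adj} give
\[
\int_{D(x,r/4)}|\nabla\ln\sa|^q\dd\alpha\le Cr^{-q}\alpha(D(x,r/4)).
\]
Sum over a Besicovitch cover by such balls. This bounds $\int|\nabla\ln\sa|^q\dd\alpha$ by $C\int e^{Cq|x|}\dd\alpha<\infty$.
\end{proof}

\begin{proposition}\label{prop:poinc}
Let $1\le r<r_1<\infty$. There is $C$ such that, for all $s\in[0,\infty]$ and all bounded Lipschitz $f$,
\[
\|f-\pi_s(f)\|_{L^r(\pi_s)}\le C\|\nabla f\|_{L^{r_1}(\pi_s)}.
\]
\end{proposition}

\begin{proof}
Both sides are continuous in $s\in[0,\infty]$, so it suffices to treat almost every $s$ with a uniform constant. For almost every $s$, the function $h_s$ lies in $W^{2,n}_{\mathrm{loc}}$ for all $n<\infty$, and $\LL h_s=e^{\lambda_0s}\partial_sP_s\1\le0$ almost everywhere.

Define $q\in(1,\infty)$ by $1/q=1/r-1/r_1$, and put $\psi:=h_s^{1-1/q}V_1^{1/q}$. A direct computation gives
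\[
\frac{\LL\psi}{\psi}=\Big(1-\frac1q\Big)\frac{\LL h_s}{h_s}+\frac1q\frac{\LL V_1}{V_1}-\frac1{2q}\Big(1-\frac1q\Big)\Big|\nabla\ln\frac{h_s}{V_1}\Big|^2\le\frac1q\frac{\LL V_1}{V_1}.
\]
The right side tends to $-\infty$, and $ch_s\le\psi\le CV_1$ by \eqref{eq:h}. So there is a ball $D$ such that
\[
(\LL+\lambda_0)\psi\le-ch_s+C\1_D,
\]
with $D,c,C$ independent of $s$.

Consider the vector field
\[
J:=\tfrac12\sa\nabla\psi-\psi\big(\tfrac12\nabla\sa-b\sa\big).
\]
By \eqref{eq:adj}, in the sense of distributions,
\begin{equation}\label{eq:flux}
\dv J=\sa\,(\LL+\lambda_0)\psi\le-ch_s\sa+C\1_D.
\end{equation}
Furthermore $|J|\le wh_s\sa$, where
\[
w:=(V_1/h_s)^{1/q}\,w_0,\qquad w_0:=|\nabla\ln h_s|+|\nabla\Phi|+|\nabla\ln\sa|+|b|.
\]
By Lemma \ref{lem:log} and Assumption \ref{ass:growth}, $\pi_s(w^q)=\alpha(V_1w_0^q)\le C$ uniformly in $s$. In particular $J$ is integrable.

Test \eqref{eq:flux} against a bounded Lipschitz $u\ge0$ times a cutoff, and remove the cutoff using $J\in L^1$. This gives the weighted Cheeger-type inequality
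\[
c\int u\dd\pi_s\le C\int_Du\dd x+\int|\nabla u|\,w\dd\pi_s.
\]
Take $u=|f-f_D|^r$, where $f_D$ is the Lebesgue average of $f$ over $D$. The density of $\pi_s$ is bounded below on $D$, uniformly in $s$. The Euclidean Poincar\'e inequality on $D$ and H\"older's inequality therefore give, with norms taken under $\pi_s$,
\[
c\|f-f_D\|_r^r\le C\|\nabla f\|_r^r+r\|f-f_D\|_r^{r-1}\|w\|_q\|\nabla f\|_{r_1}.
\]
By Young's inequality, $\|f-f_D\|_r\le C\|\nabla f\|_{r_1}$. Finally $\|f-\pi_s(f)\|_r\le2\|f-f_D\|_r$.
\end{proof}

\subsection{Linearization of the Wasserstein distance}

Fix $p\in[1,\infty)$, and suppose that Assumption \ref{ass:growth} holds if $p>1$. Uniformly in $s\in[0,\infty]$,
\begin{equation}\label{eq:neg}
\|G\|_{-1,p,\pi_s}\le C\|G\|_{L^{2p}(\pi_s)}.
\end{equation}
For $p>1$ this is Proposition \ref{prop:poinc} with $r=(2p)'$ and $r_1=p'$. For $p=1$ it follows from the bound on the second moments of $\pi_s$.

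\begin{lemma}\label{lem:lin}
Let $q=8p^2$. There are $C,\eps_0>0$ with the following property, for $\pi=\pi_s$ and any $s\in[0,\infty]$. Let $\eta$ be a probability measure proportional to $(1+G)\pi+\sigma$, where $G$ is real, $\eps:=\|G\|_{L^q(\pi)}\le\eps_0$ and $\vartheta:=|\sigma|(\Phi^p)\le\eps_0$. Then
\[
\W_p(\eta,\pi)\le\|G\|_{-1,p,\pi}+C\big(\eps^{3/2}+\vartheta^{1/p}\big).
\]
\end{lemma}

\begin{proof}
Write $G=G'+G''$ with $G':=G\1_{\{|G|>\sqrt\eps\}}$. Markov's inequality gives $\pi(|G|>\sqrt\eps)\le\eps^{q/2}$, and then H\"older's inequality gives $\|G'\|_{L^{2p}(\pi)}\le\eps^{2p}$. Let $(1+g)\pi$ be the probability measure proportional to $(1+G'')\pi$. Then $|g|\le\beta:=C\sqrt\eps$, and
\[
|\eta-(1+g)\pi|(\Phi^p)\le C(\vartheta+\eps^{2p}).
\]
The inequality $\W_p^p(\eta_1,\eta_2)\le2^{p-1}\int|x|^p\dd|\eta_1-\eta_2|$ \cite[Theorem 6.15]{Vil} yields
\[
\W_p(\eta,(1+g)\pi)\le C(\vartheta^{1/p}+\eps^2).
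\]
By \eqref{eq:neg}, we also have $N:=\|g\|_{-1,p,\pi}\le\|G\|_{-1,p,\pi}+C\eps^2\le C\eps$. It remains to show that
\begin{equation}\label{eq:HL}
\W_p((1+g)\pi,\pi)\le(1-\beta)^{-1/p'}N.
\end{equation}

For $p=1$ this is Kantorovich--Rubinstein duality. For $p>1$, let $f$ be bounded and Lipschitz, and put $Q_tf(x):=\inf_y\{f(y)+|x-y|^p/(pt^{p-1})\}$. This function is bounded and Lipschitz in $(t,x)$, and it solves $\partial_tQ_tf=-|\nabla Q_tf|^{p'}/p'$ almost everywhere. Since $\pi$ has a density and $\pi(g)=0$,
\begin{align*}
\int Q_1f\,(1+g)\dd\pi-\int f\dd\pi
&=\int_0^1\!\!\int\Big(g\,Q_tf-\frac{1+tg}{p'}|\nabla Q_tf|^{p'}\Big)\mathrm d\pi\dd t\\
&\le\sup_{z\ge0}\Big(Nz-\frac{1-\beta}{p'}z^{p'}\Big)=\frac{N^p}{p(1-\beta)^{p-1}}.
\end{align*}
By Kantorovich duality, the supremum over $f$ of the left side is $\W_p^p((1+g)\pi,\pi)/p$. This proves \eqref{eq:HL}.
\end{proof}

\subsection{Spectral expansion from an arbitrary initial law}

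The bound \eqref{eq:exp} requires an exponential moment. The next result removes this requirement, at the price of stopping the expansion below $\Lambda_p(\nu)$.

\begin{proposition}\label{prop:heavy}
Let $\lambda_0\le\Lambda<\Lambda_p(\nu)$. Then $E_\lambda\subset L^1(\nu)$ whenever $\re\lambda\le\Lambda$, and for all large $T$
\[
\big|\nu P_T-\nu\Pi^\Lambda P_T\big|(\Phi^p)\le Ce^{-\Lambda T}.
\]
\end{proposition}

\begin{proof}
Write $\Pi=\Pi^\Lambda$. Choose $\beta>0$ with $\Lambda+3\beta<\Lambda_p(\nu)$, and then $m>0$ with $V_m\le Ce^{\beta|x|}$. On the range of $\Pi$ the semigroup extends to a group, and $\|P_{-t}\Pi\|_{\CC_m\to\CC_m}\le Ce^{(\Lambda+\beta)t}$ for $t\ge0$.

Fix a large integer $n_0$ and let $N:=\min\{n\ge n_0:|X_n|\le n\}$. For integers $n\ge n_0$ define
\[
\eta_n:=\PP_\nu(X_n\in\cdot,\ N=n,\ \tau>n),\qquad\zeta_n:=\PP_\nu(X_n\in\cdot,\ N>n,\ \tau>n).
\]
By \eqref{eq:Lambda}, $\zeta_n(\Phi^p)\le Ce^{-(\Lambda+3\beta)n}$. The measure $\eta_n$ is carried by $D(0,n)$, and for $n>n_0$ its mass is at most that of $\zeta_{n-1}$. Hence $\eta_n(V_m)\le Ce^{-(\Lambda+2\beta)n}$. In particular, the series $\xi:=\sum_{j\ge n_0}\eta_jP_{-j}\Pi$ converges in the dual of $\CC_m$.

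Let $n=\lfloor T\rfloor\ge n_0$. The Markov property gives $\nu P_T=\sum_{j\le n}\eta_jP_{T-j}+\zeta_nP_{T-n}$, so
\[
\nu P_T-\xi P_T=\sum_{j\le n}\eta_jP_{T-j}(I-\Pi)-\sum_{j>n}\eta_jP_{T-j}\Pi+\zeta_nP_{T-n}.
\]
We estimate each term in the norm $|\cdot|(\Phi^p)$, using $\Phi^p\le CV_m$. By \eqref{eq:exp}, the first sum is at most $C\sum_je^{-(\Lambda+2\beta)j}e^{-\Lambda(T-j)}$. The second is at most $C\sum_{j>T}e^{-(\Lambda+2\beta)j}e^{(\Lambda+\beta)(j-T)}$. By \eqref{eq:lyap}, the last term is at most $C\zeta_n(\Phi^p)$. All three are $O(e^{-\Lambda T})$.

It remains to identify $\xi$. Let $\eta_j^x$ and $\zeta_n^x$ be the same measures for the initial law $\delta_x$, with the same $n_0$. For $\phi$ in the range of $\Pi$,
\[
\phi(x)=P_nP_{-n}\phi(x)=\sum_{j\le n}\eta_j^x(P_{-j}\phi)+\zeta_n^x(P_{-n}\phi).
\]
For every $K>0$, \eqref{eq:lyap} gives $\zeta_n^x(V_m)\le e^{-cKn}P_nV_{m+K}(x)\le C_{x,K}e^{-cKn}$, where $c$ is the constant in Assumption \ref{ass:conf}. So the last term tends to zero, and $\phi(x)=\sum_j\eta_j^x(P_{-j}\phi)$. Since $\sum_j\eta_j(|P_{-j}\phi|)<\infty$, Fubini's theorem shows that $\phi\in L^1(\nu)$ and $\nu(\phi)=\xi(\phi)$. Thus $\xi=\nu\Pi$.
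\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: if $R_p(\nu)>0$, then $\theta_p(\nu)\ge R_p(\nu)$.} Let $0<c<R_p(\nu)$. Then $\nu_T^T\to\alpha$ weakly, and $P_1\1$ is bounded and continuous. Therefore
\[
\frac{\PP_\nu(\tau>T+1)}{\PP_\nu(\tau>T)}=\nu_T^T(P_1\1)\longrightarrow e^{-\lambda_0},
\]
and so $\PP_\nu(\tau>T)=e^{-\lambda_0T+o(T)}$.

The function $F_T(x):=(|x|-T/2)_+$ is $1$-Lipschitz, and $\alpha$ has all exponential moments. Hence, for large $T$,
\[
\|F_T\|_{L^p(\nu_T^T)}\le\W_p(\nu_T^T,\alpha)+\|F_T\|_{L^p(\alpha)}\le2e^{-cT}.
\]
Since $|x|\le2F_T(x)$ when $|x|>T$, the expectation in \eqref{eq:Lambda} is at most $4^pe^{-pcT}\PP_\nu(\tau>T)$. This gives $\Lambda_p(\nu)\ge\lambda_0+pc$.

\smallskip
\emph{Step 2: if $\theta_p(\nu)>0$, then $R_p(\nu)\ge\min\{\gamma(\nu),\theta_p(\nu)\}$.} Let $\lambda_0<\Lambda<\Lambda_p(\nu)$. Let $\mathcal F$ be the space of real $\alpha$-densities of the measures in $\bigoplus E_\lambda^*$, the sum being over $\lambda\ne\lambda_0$ with $\re\lambda\le\Lambda$. It is finite-dimensional, and it lies in every $L^q(\alpha)$, $q<\infty$, by Lemma \ref{lem:dens}. By Proposition \ref{prop:heavy}, $\nu(\phi_0)\in(0,\infty)$ and, for large $T$,
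\begin{equation}\label{eq:dec}
\frac{e^{\lambda_0T}}{\nu(\phi_0)}\,\nu P_T=(1+\widetilde G_T)\alpha+\sigma_T,\qquad\widetilde G_T\in\mathcal F,\qquad\vartheta_T:=|\sigma_T|(\Phi^p)\le Ce^{-(\Lambda-\lambda_0)T}.
\end{equation}
Only eigenvalues excited by $\nu$ contribute to $\widetilde G_T$. So $\eps_T:=\|\widetilde G_T\|_{L^{8p^2}(\alpha)}=O(e^{-cT})$ for every $c<\gamma(\nu)$. Lemma \ref{lem:lin} and \eqref{eq:neg} give $\W_p(\nu_T^T,\alpha)\le C(\eps_T+\vartheta_T^{1/p})$. Letting $\Lambda\uparrow\Lambda_p(\nu)$ proves the claim.

Steps 1 and 2 prove the equivalence in (i), and the formula in (i) when $\gamma(\nu)\ge\theta_p(\nu)$. In the remaining case the formula follows from (ii).

\smallskip
\emph{Step 3: proof of (ii) and (iii).} Suppose that $\gamma(\nu)<\theta_p(\nu)$. Take $\Lambda<\Lambda_p(\nu)$ in Step 2 with $\Lambda-\lambda_0>p\gamma(\nu)$. The infimum defining $\gamma(\nu)$ is attained at some eigenvalue $\lambda$, and $\nu\Pi_\lambda\ne0$ for this eigenvalue. The spaces $E_\lambda^*$ are in direct sum, so the Jordan form gives
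\[
\eps_T\asymp T^{k(\nu)}e^{-\gamma(\nu)T},\qquad\widetilde G_T-G_T=o(\eps_T)\ \text{ in }\mathcal F,\qquad\vartheta_T^{1/p}=o(\eps_T).
\]
Here $k(\nu)$ is the highest degree among the polynomials $T\mapsto e^{\lambda T}\nu\Pi_\lambda P_T$ with $\re\lambda=\lambda_0+\gamma(\nu)$.

The seminorm $\|\cdot\|:=\|\cdot\|_{-1,p,\alpha}$ is finite on $\mathcal F$ by \eqref{eq:neg}. It vanishes only on constants, and $\mathcal F$ contains no nonzero constant because $\alpha\in E_{\lambda_0}^*$. So it is a norm on $\mathcal F$, and $\|G_T\|\asymp\eps_T$. Lemma \ref{lem:lin} now yields $\W_p(\nu_T^T,\alpha)\le(1+o(1))\|G_T\|$.

For the reverse inequality, compactness allows us to work along a sequence $T\to\infty$ such that $\widetilde G_T/\eps_T\to G$ in $\mathcal F$. For bounded $f$, \eqref{eq:dec} gives
\[
\nu_T^T(f)-\alpha(f)=\eps_T\Cov_\alpha(f,G)+o(\eps_T).
\]
If $p=1$ and $f$ is $1$-Lipschitz, the left side is at most $\W_1(\nu_T^T,\alpha)$. If $p>1$ and $f\in C_b^2$, Taylor's formula along an optimal coupling bounds it by
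\[
\|\nabla f\|_{L^{p'}(\alpha)}\W_p(\nu_T^T,\alpha)+C_f\W_p(\nu_T^T,\alpha)^{\min\{p,2\}},
\]
and the last term is $o(\eps_T)$. By mollification, functions in $C_b^2$ suffice in the definition of $\|\cdot\|$ when $p>1$. In both cases we obtain $\liminf\W_p(\nu_T^T,\alpha)/\eps_T\ge\|G\|$ along the sequence. This proves (ii).

If $b$ is a gradient, then $G_T=e^{-\gamma(\nu)T}G_0$ by Proposition \ref{prop:spec}(iii), and (iii) follows. \qed

\subsection{Proofs of Proposition \ref{prop:tail} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
Suppose that $V\ge c\Phi^p$ is $C^2$, that $\nu(V)<\infty$, and that $\LL V\le-\Lambda V$ outside a ball $D$. By \eqref{eq:stop}, the paths that avoid $D$ up to time $T$ contribute $O(e^{-\Lambda T})$ to the expectation in \eqref{eq:Lambda}. By the strong Markov property, the other paths contribute at most
\[
\sup_{y\in D,\ t\ge0}P_t\big(|\cdot|^p\1_{\{|\cdot|>T\}}\big)(y),
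\]
which is $O(e^{-KT})$ for every $K$ by \eqref{eq:lyap}. Hence $\Lambda_p(\nu)\ge\Lambda$.

For (i), take $V=V_m$ with $m$ small and $\Lambda$ arbitrary. For (ii), take $V>0$ equal to $|x|^m$ outside the unit ball, where $\LL V/V=m\,b\cdot x/|x|^2-\rho+O(|x|^{-2})$.

In (iii), the lower bound follows from (ii). For the upper bound, assume that $m_*(\nu)<\infty$ and fix $\beta>0$. Outside a large ball we have $\rho\le\rho_\infty+\beta$ and
\[
(\tfrac12\Delta+b\cdot\nabla)|x|^{-1}\le(\kappa+\beta)|x|^{-1}.
\]
The unkilled process does not explode, and for large $T$ optional stopping gives
\[
\PP_x(H_{D(0,T)}\le T)\le\frac{Te^{(\kappa+\beta)T}}{|x|}\le\frac12\qquad\text{if }|x|\ge e^{(\kappa+2\beta)T}.
\]
So the expectation in \eqref{eq:Lambda} is at least $\frac12e^{-(\rho_\infty+\beta)T}\nu(|x|\ge e^{(\kappa+2\beta)T})$. If $m>m_*(\nu)$, then $\nu(|x|\ge r)\ge r^{-m}$ along a sequence $r\to\infty$. Therefore $\Lambda_p(\nu)\le\rho_\infty+\beta+m(\kappa+2\beta)$. Let $\beta\downarrow0$ and $m\downarrow m_*(\nu)$.
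\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $\theta_p(\nu)>\gamma$. Then either $\gamma(\nu)=\gamma$ and $k(\nu)\le k$, or $R_p(\nu)>\gamma$. In both cases $\W_p(\nu_T^T,\alpha)=O(T^ke^{-\gamma T})$. The upper bounds and rate formulas now follow from Theorem \ref{thm:main} and Proposition \ref{prop:tail}. Uniqueness follows by taking $\nu$ to be a QSD.

Finally, choose $\lambda$ and $\phi\in E_\lambda$ such that $\re\lambda=\lambda_0+\gamma$ and $e^{\lambda t}P_t\phi$ is a polynomial in $t$ of degree $k$. If its leading coefficient does not vanish at $x$, then $\gamma(\delta_x)=\gamma$ and $k(\delta_x)=k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn}}

Write $s=T-t$.

(i) By the triangle inequality it suffices to bound $\W_p(\nu_t^T,\pi_s)$. All constants below depend on $\nu$ only through $m$ and $A$. By tightness and \eqref{eq:h}, $\nu(h_T)\ge c$ for all $T\in[0,\infty]$.

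Choose $m'>0$ with $V_{m'}\le Ce^{m|x|}$. By \eqref{eq:h}, $h_s\Phi^p\le CV_{m'}$. For bounded $t$, the claim follows from \eqref{eq:tilt} and \eqref{eq:lyap}, which bound the $p$-th moments. For large $t$, we use \eqref{eq:exp} with $\Lambda=\lambda_0+p\gamma$ and Lemma \ref{lem:dens} to write
\[
\frac{e^{\lambda_0t}}{\nu(\phi_0)}\,\nu P_t=(1+G)\alpha+\sigma,\qquad\|G\|_{L^q(\alpha)}\le C_q\,t^ke^{-\gamma t},\qquad|\sigma|(V_{m'})\le Ce^{-p\gamma t},
\]
for every $q<\infty$. By \eqref{eq:tilt}, $\nu_t^T$ is proportional to $(1+G)\pi_s+h_s\sigma$. The Cauchy--Schwarz inequality gives $\|G\|_{L^q(\pi_s)}\le C\|G\|_{L^{2q}(\alpha)}$, and $|h_s\sigma|(\Phi^p)\le Ce^{-p\gamma t}$. Lemma \ref{lem:lin} and \eqref{eq:neg} conclude the proof.

(ii) Let $f$ be $1$-Lipschitz and put $F:=(f-\pi_s(f))h_s$. Then $F$ is bounded in $\CC_1$, uniformly in $f$ and $s$, and $\alpha(F)=0$. By Proposition \ref{prop:spec},
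\[
|P_uF|\le C(1+u)^ke^{-(\lambda_0+\gamma)u}V_1\qquad\text{for all }u\ge0.
\]
By (P) and \eqref{eq:h}, the function $v:=e^{\lambda_0t}P_tF/h_T$ is therefore Lipschitz on $D$ with constant $Ct^ke^{-\gamma t}$, for $t\ge1$. From \eqref{eq:tilt}, $\nu_t^T(f)=\pi_s(f)+\nu_0^T(v)$, and likewise for $\eta$. Hence
\[
\nu_t^T(f)-\eta_t^T(f)=\nu_0^T(v)-\eta_0^T(v)\le Ct^ke^{-\gamma t}\,\W_1(\nu_0^T,\eta_0^T).
\]
Taking the supremum over $f$ finishes the proof. \qed

\begin{thebibliography}{GLNW24}

\bibitem[BBCG08]{BBCG} D. Bakry, F. Barthe, P. Cattiaux and A. Guillin. A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case. \emph{Electron. Commun. Probab.} 13 (2008).

\bibitem[BKR01]{BKR} V. I. Bogachev, N. V. Krylov and M. R\"ockner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. \emph{Comm. Partial Differential Equations} 26 (2001).

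\bibitem[CCE25]{CCE} L.-P. Chaintron, G. Conforti and K. Eichinger. Propagation of weak log-concavity along generalised heat flows via Hamilton--Jacobi equations. arXiv:2508.07931.

\bibitem[CGGR08]{CGGR} P. Cattiaux, N. Gozlan, A. Guillin and C. Roberto. Functional inequalities for heavy tails distributions and application to isoperimetry. arXiv:0807.3112.

\bibitem[CSV23]{CSV} N. Champagnat, \'E. Strickler and D. Villemonais. Uniform Wasserstein convergence of penalized Markov processes. arXiv:2306.16051.

\bibitem[CV23]{CV} N. Champagnat and D. Villemonais. General criteria for the study of quasi-stationarity. \emph{Electron. J. Probab.} 28 (2023).

\bibitem[Ebe16]{Ebe} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166 (2016).

\bibitem[EN00]{EN} K.-J. Engel and R. Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

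\bibitem[FLR26]{FLR} J. Fontbona and P. L\'opez-Rivera. Quantitative QSD convergence in 1-Wasserstein distance via the F\"ollmer drift. arXiv preprint, September 2026.

\bibitem[FRS21]{FRS} G. Ferr\'e, M. Rousset and G. Stoltz. More on the long time stability of Feynman--Kac semigroups. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 9 (2021).

\bibitem[GLNW24]{GLNW} A. Guillin, D. Lu, B. Nectoux and L. Wu. Long time behavior of killed Feynman--Kac semigroups with singular Schr\"odinger potentials. arXiv:2411.13099.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[Led17]{Led} M. Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI} 457 (2017).

\bibitem[Lie96]{Lie} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem[LSM00]{LSM} M. Lladser and J. San Mart\'in. Domain of attraction of the quasi-stationary distributions for the Ornstein--Uhlenbeck process. \emph{J. Appl. Probab.} 37 (2000).

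\bibitem[LW16]{LW} D. Luo and J. Wang. Exponential convergence in $L^p$-Wasserstein distance for diffusion processes without uniformly dissipative drift. \emph{Math. Nachr.} 289 (2016).

\bibitem[Mon26]{Mon} P. Monmarch\'e. Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity. arXiv:2603.00773.

\bibitem[MPR05]{MPR} G. Metafune, D. Pallara and A. Rhandi. Global properties of invariant measures. \emph{J. Funct. Anal.} 223 (2005).

\bibitem[Oca20]{Oca} W. O\c{c}afrain. Convergence to quasi-stationarity through Poincar\'e inequalities and Bakry--\'Emery criteria. arXiv:2001.07794.

\bibitem[Pey18]{Pey} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24 (2018).

\bibitem[Vil09]{Vil} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem[Wol14]{Wol} G. Wolansky. From optimal transportation to optimal teleportation. arXiv:1402.3990.

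\bibitem[WW26]{WW} F.-Y. Wang and B. Wu. Exact Wasserstein convergence rate for conditional empirical measures of killed diffusion processes. arXiv:2611.16860.

\end{thebibliography}

\end{document}
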